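\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Eleq}{\mathcal{E}_{\leq\alpha}}
\newcommand{\Eeq}{\mathcal{E}_{=\alpha}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\size}[1]{{\left|#1\right|}}
\DeclareMathOperator{\card}{\mathsf{card}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\cdim}{cdim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Random translates of the Cantor set, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougherty, Lutz, Mauldin, and Teutsch computed the Hausdorff dimension of the set of points of constructive dimension $\alpha$ in a Martin-L\"of random translate of the Cantor set, and showed that this set has positive measure in its dimension. We give a short, elementary proof of their theorem. The upper and lower bounds both come from one counting identity in a finite cyclic group.
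\end{abstract}

\maketitle

\section{Digits and dimensions} \label{sec: intro}

Adding a well-chosen member of the Cantor set to a random real can make that real compressible. We are concerned with how many members achieve a given rate of compression.

Let $\C$ be the set of reals $\sum_{i \geq 1} x_i 3^{-i}$ with all digits $x_i \in \{0,2\}$, and let $s = \log 2/\log 3$ be its dimension. Write $\Ha^\beta$ for Hausdorff (outer) measure and $\dimh$ for Hausdorff dimension \cite{Fal03}. With $\cdim y$ denoting the constructive dimension of a real $y$, put
\[
\Eeq = \{y \in \R : \cdim y = \alpha\}
\quad\text{and}\quad
\Eleq = \{y \in \R : \cdim y \leq \alpha\}.
\]

\begin{thm} \label{main}
Let $1-s \leq \alpha \leq 1$ and $\beta = \alpha - 1 + s$. If $r$ is Martin-L\"of random, or more generally if $\cdim r = 1$, then
\[
\dimh[(\C+r) \cap \Eeq] = \dimh[(\C+r) \cap \Eleq] = \beta
\]
and $\Ha^\beta[(\C+r) \cap \Eeq] > 0$.
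\end{thm}

For Martin-L\"of random $r$ this is the main theorem of Dougherty, Lutz, Mauldin, and Teutsch \cite{DLMT14}, which settled a question of Hardin. Our purpose is to prove it more simply. We first collect everything that the proof uses.

Let $G_n$ be the set of ternary strings of length $n$. We read these as numerals and add them modulo $3^n$. Let $C_n \subseteq G_n$ consist of the $2^n = 3^{sn}$ strings of 0's and 2's. For a real $y$ and integers $0 \leq m \leq n$, the string
\[
y(m,n] = \lfloor 3^n y \rfloor \bmod 3^{n-m} \in G_{n-m}
\]
is the block of ternary digits of $y$ in positions $m+1, \dotsc, n$. We abbreviate $y(0,n]$ to $y \restr n$. Blocks add up to a carry: if $x \in \C$ has digits $x_i \in \{0,2\}$ and $r$ is any real, then in $G_{n-m}$,
\begin{equation} \label{carry}
(x+r)(m,n] \in r(m,n] + x_{m+1} \dotsb x_n + \{0,1\}.
\end{equation}
This holds because $3^n(x+r)$ exceeds the integer $\lfloor 3^n r \rfloor + \sum_{i \leq n} x_i 3^{n-i}$ by a number in $[0,2)$. Our counting identity says that for $X, Y \subseteq G_n$,
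\begin{equation} \label{count}
\sum_{u \in G_n} \card[X \cap (u+Y)] = \card X \cdot \card Y.
\end{equation}
Indeed, each pair $(v,w) \in X \times Y$ is counted once, at $u = v-w$.

Fix a universal machine with ternary programs, and let the Kolmogorov complexity $K(w)$ be the least length of a program for the string $w$ \cite{LV08}. As in \cite{DLMT14}, we work with J.~Lutz's constructive dimension \cite{Lut03} through its characterization \cite{May02}
\[
\cdim y = \liminf_{n \to \infty} \frac{K(y \restr n)}{n}.
\]
Every Martin-L\"of random real has constructive dimension~1 \cite{DH10}, and we need nothing else about randomness. We use two standard facts about $K$, in which c.e.\ stands for computably enumerable.
\begin{enumerate}
\item[(K1)] For rational $a \geq 0$, the sets $\{v \in G_n : K(v) \leq an\}$ are uniformly c.e.\ and have $O(3^{an})$ members. (Run all programs of length at most $an$.)
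\item[(K2)] If the sets $W_n \subseteq G_n$ are uniformly c.e., then each $w \in W_n$ satisfies $K(w) \leq \log_3 \card W_n + O(\log(n+2))$. (Specify $n$ and the place of $w$ in the enumeration of $W_n$.)
\end{enumerate}

Let us say where the savings come from. The lower bound in \cite{DLMT14} reserves some digit positions for cancelling $r$ and leaves the others free, an idea which we keep. There the two kinds of position are evenly interleaved. Following \cite{EKM81}, the authors then build an additive complement for the thinned Cantor set, bound the complexity of the interleaving pattern, and recover the size of the intersection through a Lipschitz projection and a density theorem.

Since constructive dimension is a lower limit, however, it is enough to compress $x+r$ at a very sparse sequence of lengths $n$. We leave roughly the first $\theta n$ digits of $x$ free, where $\theta = \beta/s$, and spend the other $(1-\theta)n$ on cancelling one unbroken block of $r$. The cancelling digits then depend on $r$ alone and not on the free digits. So the set we construct is just $\C$ with some digits prescribed, and its measure can be read off directly. Section~\ref{sec: cancel} treats a single block, and Section~\ref{sec: lower} carries out this plan.

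For the upper bound, \cite{DLMT14} makes Marstrand's slicing argument effective, using net measures and computable covers of a planar set. In Section~\ref{sec: upper} we apply Markov's inequality to \eqref{count} instead. Section~\ref{sec: exact} puts the two bounds together.

\section{Every block can be cancelled} \label{sec: cancel}

The proof of our one lemma is the greedy covering argument of Lorentz \cite{Lor54}, whose work is also the source of cancellation in \cite{DLMT14}. Coverings by Hamming balls have been used in a similar way to lower constructive dimension \cite{GMSW18}.

\begin{lemma} \label{cancel}
For each $n \geq 0$ and $u \in G_n$ there is a $c \in C_n$ with
\[
K(u+c) \leq (1-s)n + O(\log(n+2)),
\]
where the implied constant does not depend on $n$ or $u$.
\end{lemma}

\begin{proof}
Cover $G_n$ by translates $b - C_n$, at each step choosing the least $b$ that covers the most new points. Let $p = (2/3)^n$. Apply \eqref{count} with $X$ the set of uncovered points and $Y = -C_n$. It shows that an average translate, and hence the chosen one, covers at least a fraction $p$ of $X$. After $N$ steps at most $3^n(1-p)^N \leq 3^n e^{-pN}$ points remain, and this is less than 1 once $N > 2n/p$.

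The chosen $b$'s therefore form a set $B_n$, computable from $n$, with at most $2n \cdot 3^{(1-s)n} + 1$ members. Every $u \in G_n$ satisfies $u + c \in B_n$ for some $c \in C_n$, and (K2) gives the bound.
\end{proof}

\section{Lower bound} \label{sec: lower}

Prescribing long, sparse blocks of digits is a familiar device in Diophantine approximation; see \cite{LSV07} for points of $\C$ with long runs of one digit. Here Lemma~\ref{cancel} supplies the blocks. As in \cite{DLMT14}, the lower bound requires no hypothesis on $r$.

\begin{thm} \label{lower}
Let $1-s \leq \alpha \leq 1$ and $\beta = \alpha-1+s$. For every real $r$,
\[
\Ha^\beta[(\C+r) \cap \Eleq] \geq 1/2.
\]
\end{thm}

\begin{proof}
Let $\theta = \beta/s \in [0,1]$. Put $n_0 = 0$, and for $k \geq 1$ put
\[
n_k = k! \quad\text{and}\quad m_k = n_{k-1} + \lceil \theta (n_k - n_{k-1}) \rceil.
\]
Then $n_{k-1} \leq m_k \leq n_k$ and $m_k/n_k \to \theta$. Let $c_k \in C_{n_k-m_k}$ be the string which Lemma~\ref{cancel} provides for the block $u_k = r(m_k,n_k]$, and define
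\[
S = \{x \in \C : \text{$x_{m_k+1} \dotsb x_{n_k} = c_k$ for all $k \geq 1$}\}.
\]
It suffices to show that $S + r \subseteq \Eleq$ and that $\Ha^\beta(S) \geq 1/2$.

Let $x \in S$. By \eqref{carry}, the string $(x+r) \restr n_k$ consists of $m_k$ digits followed by either $u_k + c_k$ or $u_k + c_k + 1$. We can describe it by giving $m_k$, those $m_k$ digits, the carry, and a shortest program for $u_k + c_k$. Thus
\[
K[(x+r) \restr n_k] \leq m_k + (1-s)(n_k - m_k) + O(\log(n_k+2)).
\]
Dividing by $n_k$ and letting $k \to \infty$, we obtain
\[
\cdim(x+r) \leq \theta + (1-s)(1-\theta) = \alpha.
\]

For the measure we use the usual mass distribution argument. If $\beta = 0$, it is enough that $S$ is nonempty, so assume $\beta > 0$. Call the positions in the intervals $(n_{k-1}, m_k]$ \emph{free}, and let $\mu$ be the probability measure on $S$ that chooses the free digits by independent fair coin tosses. Within each interval $(n_{k-1}, n_k]$ the free positions come first and make up at least a fraction $\theta$. So for \emph{every} $n$, at least $\theta n$ of the first $n$ positions are free.

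Now let $U$ be a set whose diameter satisfies $3^{-n-1} \leq \size{U} < 3^{-n}$, where $n \geq 0$. All points of $U \cap \C$ have the same first $n$ digits, so
\[
\mu(U) \leq 2^{-\theta n} = 3^{-\beta n} \leq (3\size{U})^\beta \leq 2\size{U}^\beta.
\]
In particular, single points have measure zero. Hence any countable cover of $S$ by sets $U_i$ of diameter less than 1 has $1 \leq \sum_i \mu(U_i) \leq 2\sum_i \size{U_i}^\beta$, as required.
\end{proof}

\begin{rem}
For $\alpha < 1$ the measure in Theorem~\ref{lower} is infinite. In this case $\theta < 1$, so infinitely many digits are prescribed. Resetting the first $j$ of them in all possible ways gives $2^j$ disjoint compact translates of $S$ inside $\C$. The bound on $\cdim(x+r)$ used only large $k$, so it holds on each translate. The measure is therefore at least $2^{j-1}$ for every $j$.
\end{rem}

\section{Upper bound} \label{sec: upper}

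The next argument rests on the fact that few translates of $C_n$ can contain unusually many compressible strings. Any string which gives such a translate is therefore compressible itself.

\begin{thm} \label{upper}
Let $r \in \R$, $\alpha \geq 0$, and $d = \alpha + s - \cdim r$. The set $(\C+r) \cap \Eleq$ is empty if $d < 0$, and has Hausdorff dimension at most $d$ otherwise.
\end{thm}

\begin{proof}
Fix a rational $t > d$, and then a rational $a > \alpha$ with $a + s - t < \cdim r$. For $u \in G_n$, let
\[
V_n(u) = \{v \in G_n : K(v) \leq an\} \cap (u + C_n + \{0,1\}).
\]
By \eqref{count} and (K1), we have $\sum_u \card V_n(u) = O(3^{(a+s)n})$. So the set
\[
W_n = \{u \in G_n : \card V_n(u) > 3^{tn}\}
\]
has $O(3^{(a+s-t)n})$ members. These sets are uniformly c.e., since we can list $u$ as soon as enough members of $V_n(u)$ have appeared. By (K2), each member of $W_n$ has complexity at most $(a+s-t)n + O(\log(n+2))$. Since $a+s-t < \cdim r$, only finitely many $n$ have $r \restr n \in W_n$. That is,
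\begin{equation} \label{few}
\card V_n(r \restr n) \leq 3^{tn} \quad\text{for all large $n$.}
\end{equation}

On the other hand, by \eqref{carry} and $a > \alpha$, each $y \in (\C+r) \cap \Eleq$ satisfies $y \restr n \in V_n(r \restr n)$ for infinitely many $n$. If $d < 0$, we may take $t < 0$, and then \eqref{few} shows that there is no such $y$.

Suppose $d \geq 0$. The points $y \in [r,r+1]$ with a given value of $y \restr n$ lie in at most two intervals of length $3^{-n}$. So for each large $N$, we can cover $(\C+r) \cap \Eleq$ by taking at most $2 \cdot 3^{tn}$ intervals of length $3^{-n}$ for every $n \geq N$. For $t' > t$ this gives
\[
\Ha^{t'}[(\C+r) \cap \Eleq] \leq \lim_{N \to \infty} \sum_{n \geq N} 2 \cdot 3^{(t-t')n} = 0.
\]
As $t$ and $t'$ can be taken arbitrarily close to $d$, the theorem follows.
\end{proof}

\begin{rem}
The inequality in Theorem~\ref{upper} can also be extracted from N.~Lutz's proof of the intersection formula \cite[Theorem~1]{NLut}, which uses the point-to-set principle and the chain rule for conditional dimension. The count above needs neither. Bugeaud and Durand \cite{BD16} prove an analogous bound, for almost every translate of $\C$, with the irrationality exponent in the role of constructive dimension.
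\end{rem}

\section{Exact constructive dimension} \label{sec: exact}

We finish as in \cite{DLMT14}, by discarding the points whose constructive dimension is too small.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cdim r = 1$. For each rational $\gamma$ with $0 \leq \gamma < \alpha$, Theorem~\ref{upper} shows that $(\C+r) \cap \mathcal{E}_{\leq\gamma}$ either is empty or has dimension at most $\gamma - 1 + s < \beta$. In both cases it is $\Ha^\beta$-null. Removing these countably many sets from $(\C+r) \cap \Eleq$ leaves $(\C+r) \cap \Eeq$, so Theorem~\ref{lower} gives
\[
\Ha^\beta[(\C+r) \cap \Eeq] = \Ha^\beta[(\C+r) \cap \Eleq] \geq 1/2.
\]
Both sets therefore have dimension at least $\beta$. By Theorem~\ref{upper}, both have dimension at most $\beta$.
\end{proof}

The last display, the remark in Section~\ref{sec: lower}, and the case $d<0$ of Theorem~\ref{upper} also give the following.

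\begin{cor}
If $\cdim r = 1$, then the constructive dimensions of the points of $\C + r$ are exactly the numbers in $[1-s,1]$. Moreover, for $1-s \leq \alpha < 1$,
\[
\Ha^{\alpha-1+s}[(\C+r) \cap \Eeq] = \infty.
\]
\end{cor}

\end{document}
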